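# Non-factorized steady states, spatial correlations and complete condensation in reconstituting $k$-mer models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reconstituting $k$-mers are hard rods that drift on a ring and pass single units to one another. The known steady states of these models are factorized, and they rely on the rule that only immobile $k$-mers reconstitute. We drop this rule. We first find all rates that give a factorized steady state. We then obtain an exact non-factorized matrix product state for models in which monomers hop at rate $v$, longer $k$-mers hop at rate $1$, and a $k$-mer captures units on contact with strength $\beta$. The family contains an arbitrary sequence of size weights, and its $\beta=0$ member is the steady state of the constant-rate model of Chatterjee, Daga and Mohanty. The two-point functions follow in closed form. For constant rates, damped oscillations occur at some density if and only if $\beta<v-1$. For size-dependent rates we find a new kind of phase coexistence. In an explicit density window, finitely many long $k$-mers survive in the thermodynamic limit, and one of them holds all but a bounded part of the excess mass.

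## I. Introduction

Driven diffusive systems can condense and phase separate even in one dimension. Most exact results on them come from factorized steady states [1] or from the matrix product ansatz [2]. Extended particles, or $k$-mers, entered the subject as a model of protein synthesis [3]. For rods of a single length the spatial correlations are known exactly [4].

Daga and Mohanty [5] let the lengths change through the transfer of single units, and found a factorized steady state with several condensed phases (see also [6]). Chatterjee, Daga and Mohanty (CDM) [7] wrote this state in matrix form. For their constant-rate reconstitution (CRR) model they computed the correlation functions, found a disorder surface between oscillatory and exponential decay, and found phase coexistence in the limit of a single dimer. These solutions all require *both* partners of a transfer to be immobile. The transfers then obey detailed balance, and the matrix product is a rewriting of a factorized weight. To our knowledge, the steady state has not been found when a $k$-mer that is free to move can also reconstitute.

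In this article we solve a family of such models, and extend each of the three findings of CDM.

* The matrix product state becomes non-factorized, and contains the CRR state as a special case.
* We determine exactly when oscillations can occur, and find a decay $r^{-3/2}e^{-r/\xi}$ that no finite transfer matrix can produce.
* We obtain phase coexistence at a finite density of excess mass, with an explicit phase boundary.

The quadratic algebra that we use is that of Derrida, Evans, Hakim and Pasquier [8]. It has been applied to second-class and defect particles [9,10] and to the two-species exclusion process at finite density [2,11]. Related matrix products describe zero-range processes with priorities [12]. In those models the number of particles of each species is conserved. Here long $k$-mers are created and destroyed, and the new observation is that a single projector can represent all of them. Their fluctuating number drives the phase transition.

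Section II classifies the factorized states, constructs the matrix product state and takes the thermodynamic limit. Section III treats correlations and phase coexistence. Section IV concludes.

## II. The reconstituting $k$-mer model

Consider $M\ge3$ $k$-mers on a ring of $L$ sites. The $i$-th has length $k_i$ and has $n_i$ vacancies in front of it. Its leftmost site is its *engine*, and we call it *long* if $k_i\ge2$. The dynamics conserves $M$, the number of vacancies $N=\sum n_i$, and the number of extra units $K=\sum(k_i-1)$. The densities are $\rho=M/L$, $\rho_0=N/L$ and $\rho_d=K/L$, and the packing fraction is $\eta=\rho+\rho_d$.

A $k$-mer with $n_i>0$ hops to the right at rate $u(k_i)>0$. If $n_i=0$, the pair $(k,k')=(k_i,k_{i+1})$ reconstitutes:

$$
(k,k')\xrightarrow{p_\sigma(k,k')}(k-1,k'+1),\qquad (k,k')\xrightarrow{q_\sigma(k,k')}(k+1,k'-1). \tag{1}
$$

The donor must be long. The label is $\sigma=1$ if the front partner is mobile ($n_{i+1}>0$), and $\sigma=0$ otherwise. The models of [5,7] have $p_1=q_1=0$.

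Given positive weights $g_k$, define the net flux

$$
J_\sigma(k,k')=q_\sigma(k,k')\,g_kg_{k'}-p_\sigma(k+1,k'-1)\,g_{k+1}g_{k'-1} \tag{2}
$$

for $k\ge1$, $k'\ge2$. Set $J_\sigma=0$ if $k=0$ or $k'=1$. For weights $g_kg_{k'}$, the loss minus the gain of the pair $(k,k')$ is then $J_\sigma(k,k')-J_\sigma(k-1,k'+1)$.

### A. Factorized steady states

**Result 1.** *A positive weight $\prod_if(k_i,n_i)$ is stationary for all $M\ge3$, $N$ and $K$ if and only if, up to a factor $\mathrm{const}^n$ in $f$, one of the following holds.*

*(a) $f=g_ku(k)^{-n}$, $J_0=J_1=0$, and no move with $\sigma=1$ changes the hop rate of the front partner.*

*(b) $f=g_k$, and $J_\sigma(k,k')-J_\sigma(k-1,k'+1)=[u(k)-u(k')]g_kg_{k'}$ for all $k,k',\sigma$.*

To see this, write $B=(k,n)$ and divide the master equation by the weight. It becomes $\sum_i\Lambda(B_i,B_{i+1})=0$, where $\Lambda$ is gain minus loss. For $n=0$ it contains the reconstitution terms. For $n\ge1$ it contains the hop of the rear $k$-mer out of the configuration and the hop of the front one into it:

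$$
\Lambda(B,B')=\frac{u(k')R(k',n')}{R(k,n-1)}-u(k),\qquad R(k,n)=\frac{f(k,n+1)}{f(k,n)}. \tag{3}
$$

The sum vanishes for all triples only if $\Lambda(B,B')=\Xi(B')-\Xi(B)$ for some function $\Xi$. This form is also sufficient for every $M$.

A product of a function of $B$ and a function of $B'$ is a sum of such functions only if one factor is constant. So either $R$ or $uR$ is constant, and we may take the constant to be $1$.

If $R=1$, Eq. (3) gives $\Xi=u+\text{const}$, and the equations with $n=0$ are (b).

If $uR=1$, then $\Xi$ is constant and $\Lambda=0$. The case $n=n'=0$ gives $J_0=0$. For $n=0$ and $n'\ge1$, the loss does not depend on $n'$, while the gain is a nonnegative combination of $[u(k')/u(k'\pm1)]^{n'}$. Every base that occurs must therefore equal $1$, and then $J_1=0$. This is (a).

For the dynamics of [5,7], detailed balance $J_0=0$ is thus necessary as well as sufficient. Family (b) is the analogue of the misanthrope condition [13] and of Karimipour's overtaking rule [14]. Its weights do not depend on the gaps. Once a mobile $k$-mer can change its speed by reconstitution, a state that couples sizes to gaps cannot be factorized.

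### B. Matrix product steady state

From now on $N,K\ge1$, and the drift is that of the CRR model: $u(1)=v$ and $u(k)=1$ for $k\ge2$. Choose $\beta>0$ and any positive $g_k$ with $g_1=1$. We require

$$
p_\sigma(k,1)=0,\qquad J_\sigma(k,k')=\beta\,g_{k+k'-1}\quad(k\ge1,\ k'\ge2). \tag{4}
$$

The other rates $p_\sigma\geq0$ are arbitrary, and Eq. (4) then fixes $q_\sigma>0$. The simplest example is

$$
p_\sigma=0,\qquad q_\sigma(k,k')=\beta\Big[\frac{kk'}{k+k'-1}\Big]^b,\qquad g_k=k^{-b}. \tag{5}
$$

For $b=0$, a $k$-mer captures a unit at the constant rate $\beta$ whenever it touches a long $k$-mer ahead of it.

Write a configuration as a cyclic word. Use $E$ for a vacancy, $D$ for a monomer, and the single letter $A_k=g_kA$ for a whole long $k$-mer. This assignment differs from that of [7]. Put $\alpha=1/v$ and $\gamma=\beta/v$.

**Result 2.** *The unique steady state for the rates (4) is proportional to the trace of the word, where*

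$$
DE=\alpha D+\gamma E,\qquad AE=DA=A^2=A. \tag{6}
$$

A representation on the basis $|0\rangle,|1\rangle,\dots$ is $A=|0\rangle\langle0|$ together with the nonzero elements

$$
\begin{aligned}
&D_{00}=E_{00}=E_{10}=1,\qquad D_{01}=\alpha+\gamma-1,\\
&D_{ii}=\gamma,\quad D_{i,i+1}=\alpha\gamma,\quad E_{ii}=\alpha,\quad E_{i+1,i}=1\qquad(i\ge1).
\end{aligned} \tag{7}
$$

Every word contains an $A$, so its trace is a product of factors $\langle0|\cdots|0\rangle$. These are positive, because (6) reduces them with positive coefficients to $\langle0|E^nD^m|0\rangle=1$.

To prove stationarity, let $\Delta(X,Y)$ be the loss minus the gain of an adjacent pair of letters. We claim that

$$
\Delta(X,Y)=\epsilon_XY-\epsilon_YX,\qquad \epsilon_D=\beta,\quad\epsilon_E=-1,\quad\epsilon_{A_k}=0. \tag{8}
$$

The hops give

$$
\Delta(D,E)=-\Delta(E,D)=vDE=D+\beta E,\qquad \Delta(A_k,E)=-\Delta(E,A_k)=A_k .
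$$

Also $\Delta(E,E)=\Delta(D,D)=0$. All of these agree with (8).

Now take any other pair $(k,k')$ in contact. Because $p_\sigma(k,1)=0$, every move starts from a pair whose front member is long. Its operator is $DA$ or $A^2$, and *both equal $A$*. The label $\sigma$ is the same before and after the move. Hence

$$
\Delta=[J_\sigma(k,k')-J_\sigma(k-1,k'+1)]\,A .
$$

By (4), this equals $\beta A_{k'}$ if $k=1$, equals $-\beta A_k$ if $k'=1$, and vanishes if both are long. This proves (8).

Sum (8) around the ring. The word with a given letter $X$ deleted appears once with coefficient $\epsilon_X$ and once with $-\epsilon_X$, so the sum vanishes. No $A$ is ever deleted, so all traces are finite.

For uniqueness, note that hops can gather all $k$-mers into one cluster and translate it, and captures can move all extra units to its rear member. One fixed configuration is therefore reachable from every other.

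The two orderings of a monomer and a vacancy have weights $\langle0|DE|0\rangle=\alpha+\gamma$ and $\langle0|ED|0\rangle=1$. By Result 1, the state with $\beta>0$ is therefore factorized only when $\beta=v-1$.

At $\beta=0$ we have $DE=\alpha D$, and the weight becomes $\prod_i g_{k_i}u(k_i)^{-n_i}$. This is the steady state of the CDM dynamics with the same drift, and $g_k=1$ is their CRR model. We include these weights below by allowing $\beta\ge0$.

### C. Partition function and densities

Cut the ring into *blocks*, each made of a long $k$-mer and the monomers and vacancies that follow it. Give fugacities $x$, $y$ and $z$ to extra units, $k$-mers and vacancies. The generating function of one block is

$$
\Phi=y\,h(x)\,G(y,z),\qquad h(x)=\sum_{k\ge2}g_kx^{k-1},\qquad G=\langle0|(1-yD-zE)^{-1}|0\rangle .
$$

The algebra gives $1-yD-zE=(1-tD)(1-sE)$, and hence

$$
G=\frac1{(1-s)(1-t)},\qquad\text{where}\quad y=t(1-\alpha s),\quad z=s(1-\gamma t). \tag{9}
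$$

The power series $s(y,z)$ and $t(y,z)$ have nonnegative coefficients and sum to the smaller solution of (9). So $G$ converges in the open region $s,t<1$, $\alpha s+\gamma t<1$.

Let $\mathcal N$ be the number of long $k$-mers. Marking one of them gives the canonical partition function

$$
Z=L\sum_{j\ge1}\frac{H_jQ_j}{j},\qquad H_j=[x^K]\,h^j,\qquad Q_j=[y^{m}z^N]\,G^j,\quad m=M-j. \tag{10}
$$

Brackets denote coefficients, and term $j$ is the weight of $\mathcal N=j$.

In the Cauchy integral for $Q_j$, change variables to $(s,t)$. The Jacobian is $1-\alpha s-\gamma t$. The operator $\mathcal L=s(1-\alpha s)\partial_s+t(1-\gamma t)\partial_t$ preserves the measure $ds\,dt/(yz)$, and $\mathcal L\ln y=\mathcal L\ln z=1-\alpha s-\gamma t$. Integration by parts therefore replaces the Jacobian times $G^j$ by $\mathcal LG^j/(m+N)$. This yields a sum of nonnegative terms,

$$
Q_j=\frac{j}{m+N}\big[S_{j+1}(N-1,m-1)\,T_j(m,N)+S_j(N,m)\,T_{j+1}(m-1,N-1)\big], \tag{11}
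$$

$$
S_j(n,m)=[s^n](1-\alpha s)^{-m-1}(1-s)^{-j},\qquad T_j(m,n)=[t^m](1-\gamma t)^{-n-1}(1-t)^{-j}.
$$

Assume now that $k^bg_k\to c\in(0,\infty)$ for some real $b$. Let $L\to\infty$ with positive limiting densities. Define

$$
\varphi=\frac{\rho}{\rho+\rho_0},\qquad s_*=\frac{1-\varphi}{\alpha},\qquad t_*=\frac\varphi\gamma,\qquad
\theta=\frac{h(1)\,\varphi\,t_*}{(1-s_*)(1-t_*)}. \tag{12}
$$

Set $\theta=\infty$ if $s_*\ge1$, $t_*\ge1$ or $h(1)=\infty$.

**Result 3.** *$\mathcal N/L$ converges in probability to a constant $\nu$, and $\nu>0$ if and only if $\theta>1$. In that case $(\nu,x,s,t)$ is the unique solution of $\Phi=1$ and*

$$
\rho_0=\frac{(\rho-\nu)\alpha s}{1-\alpha s}+\frac{\nu s}{1-s},\qquad
\rho-\nu=\frac{\rho_0\gamma t}{1-\gamma t}+\frac{\nu t}{1-t},\qquad
\rho_d=\nu\,\frac{xh'(x)}{h(x)}, \tag{13}
$$

*with $0<s<\min(1,1/\alpha)$, $0<t<\min(1,1/\gamma)$ and $0<x\le1$. The last equation is replaced by $x=1$ when it has no solution.*

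For the proof, let $0<\nu<\min(\rho,\rho_d)$ vary, and put

$$
\Psi=\nu\ln\Phi-\rho_d\ln x-\rho\ln y-\rho_0\ln z,\qquad \psi(\nu)=\min_{x,s,t}\Psi .
$$

The function $\Psi$ is a sum of strictly convex functions of $\ln x$, $\ln s$ and $\ln t$, and its minimizer is given by (13). These equations give $\alpha s<\rho_0/(\rho_0+\rho-\nu)$ and $\gamma t<(\rho-\nu)/(\rho_0+\rho-\nu)$. Hence $\alpha s+\gamma t<1$.

All series in (10) and (11) have nonnegative coefficients. For any fixed $(x,s,t)$, term $j$ is therefore at most $e^{L\Psi(j/L)+o(L)}$, uniformly in $j$.

This bound is sharp at the minimizer. After tilting, each coefficient is the probability that a sum of $O(L)$ independent integer variables hits its mean, up to a bounded shift. By the local limit theorem this probability is only polynomially small. The exception is $x=1$ with $\rho_d>\nu h'(1)/h(1)$. There $j-1$ long $k$-mers hold fewer than $K$ units by the law of large numbers, and the last one takes the remainder at polynomial cost. The single borderline value of $\nu$ can be avoided by continuity.

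As a minimum of linear functions, $\psi$ is concave, with $\psi'=\ln\Phi$ at the minimizer. It is strictly concave, because the contribution $\ln[t/(1-t)]$ to $\psi'$ strictly decreases with $\nu$. At the upper end of the range $x$ or $t$ tends to zero, so $\psi'\to-\infty$. As $\nu\to0$, Eq. (13) gives $x\to1$, $s\to\min(1,s_*)$ and $t\to\min(1,t_*)$. Thus $\psi'(0^+)=\ln\theta$.

So $\psi$ has a unique maximizer, which is positive exactly when $\theta>1$. The tangent-line bounds on either side of it show that $\mathcal N/L$ concentrates there. This proves Result 3.

We call the phase with $\nu>0$ and $x<1$ *fluid*. Given $\mathcal N$, the blocks are independent variables conditioned on their totals. In the fluid phase they have exponential tails, and (13) says that their means match the densities. The local limit theorem then removes the conditioning on any finite number of blocks. Local averages therefore converge to those of a stationary sequence of independent blocks, with generating function $\Phi$.

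## III. Constant-rate and size-dependent reconstitution

### A. Correlation functions

We work in the fluid phase, with $g_k$ still general. Let $\tau=1/\lambda$ count lattice sites, and put

$$
R_\tau=(1-\tau yD-\tau zE)^{-1},\qquad G_\tau=\langle0|R_\tau|0\rangle,\qquad Y_\tau=\tau y\,h(\tau x),\qquad\Phi_\tau=Y_\tau G_\tau .
$$

Write $y'=\gamma y$, $z'=\alpha z$ and $\delta=1-\alpha-\gamma$. By (7), $yD+zE$ is tridiagonal, and its continued fraction gives

$$
G_\tau=\frac{\lambda}{F_0},\qquad F_0=\lambda-y-z+\delta yz\,\chi,\qquad \lambda\chi=(1+y'\chi)(1+z'\chi). \tag{14}
$$

Here $\chi(\lambda)\sim1/\lambda$ is the Stieltjes transform of the semicircle law on $[\lambda_-,\lambda_+]$, where $\lambda_\pm=(\sqrt{y'}\pm\sqrt{z'})^2$. For $\beta=0$ it is $1/(\lambda-z')$.

Let $\langle W|=\langle0|R_1$ and $|V\rangle=R_1|0\rangle$. A word $w$, fugacities included, starts at a given site with probability $(\nu/G_1)\langle W|w|V\rangle$. The factorization that led to (9) gives

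$$
\langle W|yD=(1-\alpha s)\Big[\langle W|-\frac{\langle0|}{1-s}\Big],\qquad
zE|V\rangle=(1-\gamma t)\Big[|V\rangle-\frac{|0\rangle}{1-t}\Big].
$$

In addition, $\langle W|(yD+zE)=\langle W|-\langle0|$, and similarly for $|V\rangle$. So we need only four matrix elements of the sum over intermediate words,

$$
(1-\tau yD-\tau zE-Y_\tau A)^{-1}=R_\tau+\frac{Y_\tau R_\tau AR_\tau}{1-\Phi_\tau}.
$$

Use $(1-\tau)R_\tau R_1=R_1-\tau R_\tau$, and $\langle W|V\rangle=G_1+\partial_\tau G_\tau|_{\tau=1}=(\rho+\rho_0)G_1/\nu$. The elements between $(\langle W|,\langle0|)$ and $(|V\rangle,|0\rangle)$ are then

$$
\Gamma=\frac1{1-\Phi_\tau}\begin{pmatrix}(1-\Phi_\tau)G^{(2)}+Y_\tau (G^{(1)})^2&G^{(1)}\\ G^{(1)}&G_\tau\end{pmatrix},
$$

$$
G^{(1)}=\frac{G_1-\tau G_\tau}{1-\tau},\qquad G^{(2)}=\frac{\langle W|V\rangle-\tau G^{(1)}}{1-\tau}.
$$

Let $a_i$, $e_i$ and $l_i$ indicate an engine, a vacancy and the engine of a long $k$-mer at site $i$. We obtain

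$$
\sum_{r\ge1}\tau^r\langle a_0a_r\rangle=\frac\nu{G_1}\Big(\tau(1-\alpha s),\ Y_\tau G_1-\frac{\tau(1-\alpha s)}{1-s}\Big)\,\Gamma\,\Big(\gamma t,\ \frac{1-\gamma t}{1-t}\Big)^{\mathsf T}, \tag{15}
$$

$$
\sum_{r\ge1}\tau^r\langle e_0e_r\rangle=\frac{\nu\tau(1-\gamma t)}{G_1}\Big(\alpha s,\ \frac{(1-\alpha)s}{1-s}\Big)\,\Gamma\,\Big(1,\ -\frac1{1-t}\Big)^{\mathsf T}, \tag{16}
$$

$$
\sum_{r\ge1}\tau^r\langle l_0l_r\rangle=\frac{\nu\,\Phi_\tau}{1-\Phi_\tau}. \tag{17}
$$

Equations (15) and (16) give the engine and density correlations studied in [7], now for all $v$, $\beta$ and $g_k$.

### B. Constant rates and the disorder surface

Take $g_k=1$, so that $h=x/(1-x)$. Since $h(1)=\infty$, the system is fluid at all positive densities. The right side of (17) becomes

$$
\frac{\nu xy}{(\lambda-x)F(\lambda)},\qquad F(\lambda)=\lambda-y-z+\delta yz\,\chi(\lambda)-\frac{xy}{\lambda-x}. \tag{18}
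$$

The zero $\lambda=1$ of $F$ contributes $\nu^2$. The next singularity in modulus controls $C(r)=\langle l_0l_r\rangle-\nu^2$. As in [7], *damped oscillation* means that this is a pair of non-real poles.

**Result 4.** *For $\beta\ge0$, damped oscillations occur at some density if and only if $\beta<v-1$. They then occur on an open set of densities. For $\beta>\max(0,v-1)$, away from the surfaces $x=\lambda_+$ and $F(\lambda_+)=0$,*

$$
C(r)\simeq\begin{cases}c_1\lambda_2^{\,r}&\text{if }x>\lambda_+\text{ and }F(\lambda_+)<0,\\[2pt] c_2\,r^{-3/2}\lambda_+^{\,r}&\text{otherwise.}\end{cases} \tag{19}
$$

*Here $\lambda_2$ is the unique zero of $F$ in $(\lambda_+,x)$, and $c_1,c_2\ne0$.*

*The case $\beta\ge v-1$.* Here $\delta\le0$. Since $\operatorname{Im}\chi$ and $\operatorname{Im}\lambda$ have opposite signs, $\operatorname{Im}F$ and $\operatorname{Im}F_0$ have the sign of $\operatorname{Im}\lambda$. All singularities of (15)–(17) are therefore real, which excludes damped oscillations.

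Suppose further that $\delta<0$ and $\beta>0$. The function $F$ increases on each real interval where it is analytic. Apart from $\lambda=1$, it thus has a zero above $\lambda_+$ exactly in the first case of (19).

We must also show that a negative zero $-\kappa$ with $\kappa\ge\lambda_+$ cannot dominate. Put $\chi_-=-\chi(-\kappa)>0$. Equation (14) gives $\kappa\chi_-=(1-y'\chi_-)(1-z'\chi_-)$, with both factors in $(0,1)$. Hence $\chi_-\le1/(\kappa+\max(y',z'))$. Using $F(-\kappa)=0$ and $|\delta|yz<yz'+zy'$, we get

$$
U\equiv|\delta|yz\chi_-=\kappa+z+\frac{y\kappa}{\kappa+x}<\frac{yz'}{\kappa+z'}+z .
$$

It follows that $\kappa/x<z'/\kappa<1$. Equation (14) also gives $\chi(\kappa)\ge1/(\kappa-z')$. Therefore

$$
|\delta|yz\,\chi(\kappa)\ge U\,\frac{\kappa+z'}{\kappa-z'}>U\,\frac{x+\kappa}{x-\kappa}>\kappa+\frac{y\kappa}{x-\kappa}.
$$

This implies $F(\kappa)<0$. So $F$ has a zero in $(\kappa,x)$, which dominates $-\kappa$.

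When $\lambda_2$ is absent, the only leading singularity is thus the square root in $\chi$ at $\lambda_+$. It gives the factor $r^{-3/2}$ by singularity analysis [15], and (19) follows.

For example, take $v=\beta=1$. Then $F(\lambda_+)=\sqrt{yz}+xy/(x-\lambda_+)$ is positive whenever $x>\lambda_+$, so the power law holds at all generic densities. A finite transfer matrix has a rational generating function and cannot reproduce it.

*The case $\beta<v-1$.* Here $\delta>0$. The map $\lambda\mapsto\chi$ sends the cut plane bijectively onto $0<|\chi|<(y'z')^{-1/2}$. The zeros of $F$ correspond to the roots in this disc of

$$
P(\chi)=\big[(1+y'\chi)(1+z'\chi)-x\chi\big]\big[1-(1-\gamma)y\chi\big]\big[1-(1-\alpha)z\chi\big]-xy\chi^2 . \tag{20}
$$

The function $F$ is homogeneous in $(\lambda,x,y,z)$. We may therefore choose the fugacities freely, and rescale them afterwards so that the largest zero is $1$. Equation (13) then supplies the densities.

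Fix $z=1$ and let $x\to\infty$. Then

$$
-\frac{P}{x}\to\chi\big[1-(z-y'-z')\chi+\Pi\chi^2\big],\qquad\Pi=(1-\alpha)(1-\gamma)yz=y'z'+\delta yz. \tag{21}
$$

The root that tends to $0$ is the largest zero of $F$, which lies above $x$. For $\beta>0$, a fourth root leaves the disc.

The quantity $z-y'-z'-2\sqrt\Pi$ decreases with $y$ from $1-\alpha>0$, and vanishes at some $y_0$. There the quadratic in (21) has the double root $\chi=\Pi^{-1/2}$. This root lies inside the disc because $\delta>0$, and it corresponds to a real $\lambda>\lambda_+$.

For $y$ slightly above $y_0$, it splits into a non-real pair with $|\lambda|>\lambda_+$. By continuity of roots the pair persists at large finite $x$, where it controls $C(r)$. The fugacities depend continuously on the densities, so this happens on an open set. Result 4 is proved. The sheet of the disorder surface crossed here is given by $P=\partial_\chi P=0$.

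*Remark 1.* For $\beta=0$ and $y=1$, $v(\lambda-x)(\lambda-z')F$ is the characteristic cubic of [7]. The CRR model of CDM therefore has an oscillatory regime exactly when $v>1$.

*Remark 2.* For $v=2$, Ref. [7] states that the roots are complex whenever $x>z/2$. This misses a second branch of the disorder line, which by (21) approaches $z=8$ as $x\to\infty$. For instance, at $x=30$ and $z=10$ the cubic is proportional to $(\lambda-30)(\lambda-10)(\lambda-6)-30(\lambda-5)$. It equals $-30$, $9$ and $-150$ at $\lambda=6$, $7$ and $10$, so all three roots are real.

### C. Phase coexistence

CDM noted a resemblance between their single-dimer limit and the exclusion process with a defect. For $K=1$ our model *is* that process, with rates $1$, $\alpha$ and $\gamma$ after rescaling time. Its known coexistence window [10] is $\gamma<\varphi<1-\alpha$. The window $0<\rho<1-1/v$ found in [7] is the limit $\gamma\to0$. For constant rates, Result 3 shows that this coexistence does not survive at any $\rho_d>0$. Size-dependent rates such as (5) behave differently.

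**Result 5.** *Let $b>1$ and $\theta<1$. For every $\rho_d>0$,*

$$
\operatorname{Prob}(\mathcal N=j)\to(1-\theta)^2\,j\,\theta^{\,j-1},\qquad j\ge1, \tag{22}
$$

*and the number of extra units outside the largest $k$-mer is bounded in probability.*

By Result 3, for any $\varepsilon>0$ we may discard the terms of (10) with $j>\varepsilon L$.

In $H_j$, one of the $j$ parts is at least $K/j$. Summing freely over the others gives

$$
H_j\le \text{const}\cdot j^{b+1}h(1)^jK^{-b}.
$$

For fixed $j$, dominated convergence in the smaller parts gives $H_j\simeq j\,h(1)^{j-1}cK^{-b}$. It also shows that these parts stay bounded in probability.

For $Q_j$, expand

$$
S_j(n,m)=\alpha^n\binom{m+n}{n}\sum_{i=0}^n\binom{j+i-1}{i}\alpha^{-i}\prod_{l=0}^{i-1}\frac{n-l}{m+n-l}.
$$

The product is at most $[n/(m+n)]^i$. For the arguments in (11) and fixed $i,j$, it tends to $(1-\varphi)^i$. Since $s_*<1$, the sum tends to $(1-s_*)^{-j}$. For $j\le\varepsilon L$ and large $L$ it is at most $[1-s_*-O(\varepsilon)]^{-j}$. The same holds for $T_j$, with $\gamma$ and $t_*$.

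The ratio $\binom{M+N-j}{N}/\binom{M+N}{N}$ tends to $\varphi^j$ and is at most $[M/(M+N)]^j$. It enters (11) twice, together with a factor $\gamma^{-j}$. Consequently

$$
Q_j\simeq j\Big[\frac{\theta}{h(1)}\Big]^jB_L,\qquad Q_j\le\text{const}\cdot j\Big[\frac{\theta+O(\varepsilon)}{h(1)}\Big]^jB_L ,
$$

where $B_L\propto\alpha^N\gamma^M\binom{M+N}{N}^2/(M+N)$ does not depend on $j$.

After a common factor is removed, term $j$ of (10) therefore tends to $j\theta^j$, and it is bounded by a constant times $j^{b+1}[\theta+O(\varepsilon)]^j$. For small $\varepsilon$ this bound is summable, and dominated convergence gives (22). The statement on the largest $k$-mer follows from the estimate of $H_j$ at fixed $j$.

In this phase a single $k$-mer covers a fraction $\eta-\rho$ of the ring, and it coexists with a region of monomers and vacancies. Explicitly, $\theta<1$ means

$$
1-\frac1v<\varphi<\frac\beta v\qquad\text{and}\qquad h(1)\,v\varphi^2<(1-v+v\varphi)(\beta-v\varphi). \tag{23}
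$$

For $v\le1$ and $\beta>0$ this holds at all sufficiently small $\varphi$. For $v>1$ it holds at any given $\varphi>1-1/v$ once $\beta$ is large. For the rates (5) with $v=1$, the completely condensed phase is

$$
\frac{\rho}{1-\eta+\rho}<\frac{\beta}{\zeta(b)},
$$

where $\zeta$ is the Riemann zeta function.

*Remark 3.* The window (23) is empty for $\beta=0$ and for $\beta=v-1$, the two factorized cases. Ordinary condensation of power-law weights [1,5] needs $b>2$ and leaves a background of long $k$-mers. Complete condensation needs only $b>1$ and leaves none.

*Remark 4.* The law (22) has the same form as the number of intervals in the condensed phase of a tied-down renewal process [16], which also describes the unbound phase of wetting models [17]. Here the effective fugacity $\theta$ is generated by the dynamics and is tuned by a conserved density.

## IV. Conclusion

We have removed the immobility rule from reconstituting $k$-mer models. The rates with a factorized steady state form exactly two families. Beyond them, the rates (4) have a non-factorized matrix product state, which contains the CRR state of CDM at $\beta=0$. Its partition function and two-point functions are explicit.

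The line $\beta=v-1$ separates two kinds of behaviour. Below it, constant rates give damped oscillations at some densities. Above it they never do, and for $\beta>0$ size-dependent rates can instead produce complete condensation, with the phase boundary $\theta=1$.

The non-factorized solution requires all long $k$-mers to hop at the same rate, and it forbids forward transfers to a monomer. Whether these conditions can be relaxed remains open. At $\theta=1$ we have shown only that $\mathcal N/L\to0$.
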